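\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\e}{\varepsilon}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Var}{Var}

\title{Continuous limits of pentagram maps via the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

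\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nackan and Speciel that a centralized $\chi$-pentagram map in $\RP^d$ has the $(2,d+1)$-KdV equation as its continuous limit. At scale $\e$, every nondegenerate curve agrees with the moment curve up to an error of order $\e^2$, so the limit is determined by a single intersection of secant subspaces of the moment curve. This also gives the speed of the limiting flow explicitly for all the generalized pentagram maps of Khesin and Soloviev; for the short-diagonal map it equals $(d+1)/8$. The limit of the Lax form then follows from the Leibniz rule for difference quotients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Schwartz's pentagram map~\cite{Schwartz} replaces a plane polygon by the polygon cut out by its shortest diagonals. Ovsienko, Schwartz, and Tabachnikov~\cite{OST} showed that it is an integrable discretization of the Boussinesq equation. Khesin and Soloviev extended the map to $\RP^d$, first as the \emph{short-diagonal} map~\cite{KS13} and then as a family of maps $T_{I,J}$~\cite{KS16}, and obtained the $(2,d+1)$-KdV equation from envelopes of hyperplanes. Izosimov and Khesin~\cite{IK} later used envelopes to treat the long-diagonal maps, while Mar\'{\i}~Beffa~\cite{MB} expanded the intersection point directly for several configurations of subspaces.

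The \emph{$\chi$-pentagram map} of Nackan and Speciel~\cite{NS} includes all of these maps. It moves a point $\gamma(x)$ of a curve to the intersection of subspaces spanned by points $\gamma(x+p\e)$, with offsets $p$ prescribed by a configuration $\chi$. The main result of~\cite{NS} is the computation of its limit as $\e\to0$. The proof there expands wedge products in $\e$ and determines the coefficients of the image curve by an induction involving a sequence of linear systems. The short-diagonal map is handled by a separate expansion of determinants.

In this paper we rescale the curve before intersecting. In the basis $\e^j\Gamma^{(j)}(x)/j!$, where $\Gamma$ is the normalized lift of $\gamma$, the arc $s\mapsto\Gamma(x+\e s)$ is the moment curve $(1,s,\dots,s^d)$ up to $\O(\e^2)$. The intersection point therefore has constant coordinates up to $\O(\e^2)$, and it only remains to normalize it. No expansion of the incidence conditions and no induction is needed.

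\begin{theoremalph}[=\,Theorem~\ref{thm:main}]
Let $(1,a_1,\dots,a_d)$ be the point which $\chi$ produces from the moment curve. Then the image of any nondegenerate curve under the $\chi$-pentagram map is
\[
\Gamma_\e(x)=\Gamma(x+a_1\e)+\tfrac12(a_2-a_1^2)\,\e^2\,Q_2\Gamma(x)+\O(\e^3),
\]
where $Q_2$ is the operator generating the $(2,d+1)$-KdV flow.
\end{theoremalph}

This is Theorem~3.17 of~\cite{NS}, with its constants identified. The constants are easy to evaluate for the maps $T_{I,J}$ (Proposition~\ref{prop:translates}). In particular, we recover Theorem~3.8 of~\cite{NS} together with the value of its nonzero coefficient.

\begin{theoremalph}[=\,Corollary~\ref{cor:short}]
For the short-diagonal map, $\Gamma_\e=\Gamma+\frac{d+1}{8}\,\e^2\,Q_2\Gamma+\O(\e^4)$.
\end{theoremalph}

The remaining limit theorems of~\cite{NS}, namely Proposition~3.2 and Theorem~4.2, follow once the step of the discretization is allowed to vary independently of $\e$.

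\begin{theoremalph}[=\,Theorem~\ref{thm:lax}]
The difference equation and the Lax matrix of a discretized curve tend to the differential equation of the curve and its companion matrix. For every centralized $\chi$-pentagram map, the discrete Lax equation tends to the KdV zero-curvature equation.
\end{theoremalph}

Several ingredients are not new. Comparing a projective curve with an osculating rational normal curve is a classical idea. The closest earlier computation is Mar\'{\i}~Beffa's treatment of a planar example~\cite[Section~3]{MB}, which also solves for the weights of the intersection point. Both~\cite{MB} and~\cite{NS} exploit the absence of $\Gamma^{(d)}$ from the differential equation of the curve. The normalization of the Wronskian and the passage from curves to operators are standard~\cite{OST,KS13}, and we include them to keep the proof self-contained.

\section{Background and notation}\label{sec:background}

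\subsection{Curves and the KdV equation}

Let $d\geq2$, and let $\gamma:\R\to\RP^d$ be a smooth nondegenerate curve with monodromy. This means that, for a suitable orientation of $\R^{d+1}$, it has a lift $\Gamma$ with Wronskian
\[
W(\Gamma)\coloneqq\det(\Gamma,\Gamma',\dots,\Gamma^{(d)})\equiv1,
\]
which solves an equation with $2\pi$-periodic coefficients
\begin{equation}\label{eq:L}
L\Gamma=0,\qquad L=\partial^{d+1}+u_{d-1}\partial^{d-1}+\dots+u_0 .
\end{equation}
The \emph{$(2,d+1)$-KdV equation} is $dL/dt=[Q_2,L]$, where $Q_2\coloneqq\partial^2+\frac{2}{d+1}u_{d-1}$.

Throughout, $\O(\e^k)$ denotes $\e^k$ times a function which is smooth in all of its variables, including at $\e=0$. Such terms may be differentiated in $x$. We allow $\e$ to have either sign. By periodicity, all statements about small $\e$ below hold uniformly in $x$.

\subsection{The \texorpdfstring{$\chi$}{chi}-pentagram map}

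A \emph{configuration} $\chi$ is a collection of sets $\chi_1,\dots,\chi_r\subset\R$ with $|\chi_i|=q_i+1$, where $1\leq q_i\leq d$ and $\sum_i(d-q_i)=d$.

\begin{definition}[\cite{NS}]
The \emph{$\chi$-pentagram map} is given by
\[
T^\chi_\e(\gamma)(x)=\bigcap_{i=1}^r\Span\{\gamma(x+p\e):p\in\chi_i\}.
\]
The lift of this curve with Wronskian $1$ is expanded as
\begin{equation}\label{eq:G}
\Gamma_\e=\Gamma+\e\,G_1\Gamma+\e^2G_2\Gamma+\cdots,
\end{equation}
with differential operators $G_k$ of order at most $d$. If $G_1=0$, then $\chi$ is \emph{centralized}, and the \emph{continuous limit} of the map is the evolution $d\Gamma/dt=G_2\Gamma$.
\end{definition}

This definition presupposes that, for every $\gamma$ and $x$, the intersection is a single point for small $\e>0$ and tends to $\gamma(x)$. We call $\chi$ \emph{admissible} when this is so. Admissibility is exactly the nondegeneracy assumed in~\cite{NS} (Remark~\ref{rem:M0}), and it cannot be omitted (Example~\ref{ex:degenerate}). We do not assume that the expansion~\eqref{eq:G} exists.

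\section{Continuous limit of the \texorpdfstring{$\chi$}{chi}-pentagram map}\label{sec:limit}

Let $m(s)\coloneqq(1,s,\dots,s^d)$ be the moment curve, and put
\[
\Lambda_\chi\coloneqq\bigcap_{i=1}^r\Span\{m(p):p\in\chi_i\}\subset\R^{d+1}.
\]

\begin{theorem}\label{thm:main}
A configuration $\chi$ is admissible if and only if $\Lambda_\chi$ is spanned by one vector of the form $(1,a_1,\dots,a_d)$. In this case, for every curve $\gamma$,
\begin{equation}\label{eq:main}
\Gamma_\e(x)=\Gamma(x+a_1\e)+c\,\e^2\,Q_2\Gamma(x)+\O(\e^3),\qquad c\coloneqq\tfrac12(a_2-a_1^2).
\end{equation}
Equivalently,
\begin{equation}\label{eq:G12}
G_1=a_1\partial,\qquad G_2=\frac{a_2}{2}\Big(\partial^2+\frac{2}{d+1}u_{d-1}\Big)-\frac{a_1^2}{d+1}u_{d-1}.
\end{equation}
If $\chi$ is centralized, its continuous limit is $dL/dt=c\,[Q_2,L]$. When $G_2\neq0$, this is the $(2,d+1)$-KdV equation in the time $ct$.
\end{theorem}

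\begin{remark}\label{rem:M0}
Write $\alpha_{k,k}$ for the coefficient of $\partial^k$ in $G_k$. The proof in~\cite{NS} inverts the matrix $M_0$ of a square linear system for $\alpha_{1,1},\dots,\alpha_{d,d}$, and configurations with singular $M_0$ are set aside as degenerate~\cite[Lemma~3.21 and Remark~3.22]{NS}. The equations of that system are the minors expressing that $(1,1!\,\alpha_{1,1},\dots,d!\,\alpha_{d,d})$ lies in $\Lambda_\chi$. So $M_0$ is invertible precisely when $\chi$ is admissible.
\end{remark}

\subsection{Kinematics: Limit of the rescaled curve}

For $x\in\R$ and $\e\neq0$, consider the basis
\[
E_j\coloneqq\frac{\e^j}{j!}\,\Gamma^{(j)}(x),\qquad j=0,\dots,d,
\]
and let $m_\e(s)\in\R^{d+1}$ be the coordinate vector of $\Gamma(x+\e s)$ in this basis. We suppress its dependence on $x$.

\begin{lemma}\label{lem:rescale}
We have $m_\e(s)=m(s)+\O(\e^2)$.
\end{lemma}

\begin{proof}
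Taylor's formula with integral remainder gives
\[
\Gamma(x+\e s)=\sum_{j=0}^d s^jE_j+\frac{(\e s)^{d+1}}{(d+1)!}\,\Gamma^{(d+1)}(x)+\O(\e^{d+2}).
\]
Passing from the basis $\Gamma^{(j)}(x)/j!$ to the basis $E_j$ divides the $j$th coordinate by $\e^j$. Thus the last term loses at most $d$ powers of $\e$. The middle term loses at most $d-1$, since by~\eqref{eq:L} the vector $\Gamma^{(d+1)}$ is a combination of $\Gamma,\dots,\Gamma^{(d-1)}$.
\end{proof}

\subsection{Dynamics: Limit of the intersection point}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\chi$ is admissible, and apply the map to the curve $\Gamma=(1,x,\dots,x^d/d!)$, for which $m_\e=m$ exactly. The lifted subspaces meet in $\{\sum_j a_jE_j:a\in\Lambda_\chi\}$, so $\Lambda_\chi$ is a line. The first entry of $\sum_j a_jE_j$ is $a_0$, while that of $\Gamma(x)$ is $1$, so convergence to $\gamma(x)$ forces $a_0\neq0$.

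From now on assume only that $\Lambda_\chi$ is spanned by $(1,a_1,\dots,a_d)$, and let $\gamma$ be arbitrary.

\smallskip
\emph{The intersection.} A vector $Y=E_0+b_1E_1+\dots+b_dE_d$ lies in all the lifted subspaces if and only if there are weights $w_{i,p}$ with
\[
\sum_{p\in\chi_i}w_{i,p}\,m_\e(p)=(1,b_1,\dots,b_d),\qquad i=1,\dots,r.
\]
These are $r(d+1)$ linear equations in the $d+\sum_i(q_i+1)=r(d+1)$ unknowns $b_j$ and $w_{i,p}$. With $m$ in place of $m_\e$ they have exactly one solution, because $b_j=a_j$ is forced and the vectors $m(p)$, $p\in\chi_i$, are independent (Vandermonde). By Lemma~\ref{lem:rescale}, the matrix of the system is therefore a constant invertible matrix plus $\O(\e^2)$. So for small $\e$ there is exactly one solution, and $b_j=a_j+\O(\e^2)$.

A linear subspace containing exactly one vector with $E_0$-coordinate $1$ is a line. Hence $T^\chi_\e(\gamma)(x)$ is a single point, with lift
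\[
Y=\Gamma+a_1\e\,\Gamma'+\tfrac12a_2\e^2\,\Gamma''+\O(\e^3)=\Gamma(x+a_1\e)+c\,\e^2\,\Gamma''(x)+\O(\e^3).
\]
In particular, $\chi$ is admissible.

\smallskip
\emph{The normalization.} The translate $\Gamma(x+a_1\e)$ has Wronskian $1$, so by multilinearity
\[
W(Y)=1+c\,\e^2\sum_{k=0}^d\det(\Gamma,\dots,\Gamma^{(k+2)},\dots,\Gamma^{(d)})+\O(\e^3),
\]
where $\Gamma^{(k+2)}$ takes the place of $\Gamma^{(k)}$. The terms with $k\leq d-2$ have a repeated column. Each of the other two equals $-u_{d-1}$, by~\eqref{eq:L} and its derivative. Therefore
\[
\Gamma_\e=W(Y)^{-1/(d+1)}\,Y=\Big(1+\frac{2c}{d+1}\,\e^2u_{d-1}\Big)Y+\O(\e^3).
\]
This is~\eqref{eq:main}, and collecting powers of $\e$ gives~\eqref{eq:G12}.

\smallskip
\emph{The equation.} If $\chi$ is centralized, then $a_1=0$ and $G_2=c\,Q_2$. By Cramer's rule, the operator of the curve $\Gamma_\e$ has the form $L_\e=L+\e^2\,dL/dt+\O(\e^3)$. The $\e^2$ term of $L_\e\Gamma_\e=0$ reads
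\[
(dL/dt)\,\Gamma=-c\,LQ_2\Gamma=c\,[Q_2,L]\,\Gamma .
\]
Both $dL/dt$ and $[Q_2,L]$ have order at most $d$, and $\Gamma,\dots,\Gamma^{(d)}$ are independent. Hence $dL/dt=c\,[Q_2,L]$.
\end{proof}

\subsection{Computing the constants}\label{sub:constants}

Let $P,R\subset\R$ be sets of $d$ elements each, and let $\chi(P,R)\coloneqq\{P+\rho:\rho\in R\}$. For sets of integers, these configurations give the maps $T_{I,J}$ of~\cite{KS16}. Write $\bar P=\frac1d\sum_{p\in P}p$ for the mean of $P$ and $\Var P=\frac1d\sum_{p\in P}(p-\bar P)^2$ for its variance.

\begin{prop}\label{prop:translates}
Every configuration $\chi(P,R)$ is admissible, with
\[
a_1=\bar P+\bar R,\qquad c=\frac{\Var P-\Var R}{2(d-1)}.
\]
\end{prop}

\begin{proof}
Identify $a\in\R^{d+1}$ with the functional $\langle s^j\rangle=a_j$ on polynomials of degree at most $d$, so that $m(p)$ is evaluation at $p$. Let $F(s)=\prod_{p\in P}(s-p)$. The span of $m(P+\rho)$ is the annihilator of $F(s-\rho)$. Thus $a\in\Lambda_\chi$ if and only if the polynomial
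\[
\langle F(s+z)\rangle=\sum_{k=0}^d\langle F^{(k)}\rangle\frac{z^k}{k!}=a_0z^d+\cdots
\]
vanishes at $z=-\rho$ for all $\rho\in R$. Since $F,F',\dots,F^{(d)}$ form a basis, every polynomial in $z$ of degree at most $d$ arises from exactly one $a$. So $\Lambda_\chi$ is spanned by the vector $a$ determined by
\begin{equation}\label{eq:walsh}
\Big\langle\prod_{p\in P}(z+s-p)\Big\rangle=\prod_{\rho\in R}(z+\rho),
\end{equation}
and this vector has $a_0=1$.

For $d$ numbers with mean $\mu$ and variance $v$, the first two elementary symmetric functions are $d\mu$ and $\frac d2\big((d-1)\mu^2-v\big)$. The coefficients of $z^{d-1}$ and $z^{d-2}$ in~\eqref{eq:walsh} therefore give
\[
\langle s-\bar P\rangle=\bar R,\qquad (d-1)\big\langle(s-\bar P)^2\big\rangle-\Var P=(d-1)\bar R^2-\Var R.
\]
Both formulas follow, as $a_1=\langle s\rangle$ and $2c=\langle(s-\bar P)^2\rangle-\langle s-\bar P\rangle^2$.
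\end{proof}

\begin{remark}
The pairing used here is classical apolarity, and the left side of~\eqref{eq:walsh} is a form of Walsh's convolution of polynomials; see~\cite{MSS}.
\end{remark}

The short-diagonal map, with the half-step shift used in~\cite{NS} for even $d$, corresponds to
\[
R=\big\{-\tfrac{d-1}{2},-\tfrac{d-3}{2},\dots,\tfrac{d-1}{2}\big\},\qquad P=\{2\rho:\rho\in R\}.
\]

\begin{cor}\label{cor:short}
For the short-diagonal map, $\Gamma_\e=\Gamma+\frac{d+1}{8}\,\e^2\,Q_2\Gamma+\O(\e^4)$.
\end{cor}

\begin{proof}
Here $\bar P=\bar R=0$ and $\Var P=4\Var R=(d^2-1)/3$, so $a_1=0$ and $c=(d+1)/8$. Since $\chi$ is invariant under negation, $\Gamma_\e$ is even in $\e$ and has no cubic term.
\end{proof}

\begin{example}[Dual dented map]
Take $P=\{0,\dots,d-1\}$ and $R=\{0,\dots,d\}\setminus\{d-k\}$, where $1\leq k\leq d-1$. Then $a_1=d-1+k/d$. The variance is proportional to the sum of squared pairwise distances, so $\Var R>\Var P$ and $c\neq0$. After a shift of $R$ by $1-d-k/d$, the map is centralized and its limit is the $(2,d+1)$-KdV equation. This proves Proposition~3.25 of~\cite{NS}.
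\end{example}

\section{Continuous limit of the Lax representation}\label{sec:lax}

\subsection{Difference equations and Lax matrices}

We use the setting of~\cite[Sections~3.1 and~4]{NS}. The $h$-derivative of quantum calculus~\cite{KC} is
\[
\delta_hf(x)\coloneqq\frac{f(x+h)-f(x)}{h}=\int_0^1f'(x+\tau h)\,d\tau .
\]
The integral shows that it extends smoothly to $h=0$, with $\delta_0=\partial$. Put $\Delta_\e=\e\,\delta_\e$. The polygon with vertices $\Gamma(x+j\e)$, which is a twisted $n$-gon when $\e=2\pi/n$, satisfies a difference equation
\begin{equation}\label{eq:difference}
(\Delta_\e^{d+1}+A_d\Delta_\e^d+\dots+A_0)\,\Gamma=0 .
\end{equation}

Fix an admissible centralized $\chi$, such as the short-diagonal configuration. Let $\Psi_{h,\e}(x)$ be the matrix with rows $\Gamma_\e,\delta_h\Gamma_\e,\dots,\delta_h^d\Gamma_\e$, where $\Gamma_0=\Gamma$. It is smooth in $(x,h,\e)$, and it is invertible for small $h$ and $\e$ because $\det\Psi_{0,0}=1$. The Lax matrices of the polygon and of its image, and the matrix relating them, are
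\[
\cL=\Psi_{\e,0}(x+\e)\,\Psi_{\e,0}(x)^{-1},\qquad
\cL^+=\Psi_{\e,\e}(x+\e)\,\Psi_{\e,\e}(x)^{-1},\qquad
\cP=\Psi_{\e,\e}\,\Psi_{\e,0}^{-1}.
\]
These are the matrices $\tilde L_{0,0}$, $\tilde L_{0,1}$, $\tilde P_{0,0}$ of~\cite{NS} (spectral parameter $z=1$), conjugated as there by the matrix $D_\e$ which turns consecutive vertices into difference quotients. They satisfy the discrete Lax equation $\cL^+=\cP(x+\e)\,\cL\,\cP^{-1}$, or equivalently
\begin{equation}\label{eq:discretelax}
\frac{\cL^+-\cL}{\e^3}=\frac{\cP(x+\e)\,\cL\,\cP^{-1}-\cL}{\e^3}.
\end{equation}

On the continuous side, let $U$ be the companion matrix of $L$, so that $\Psi_{0,0}'=U\Psi_{0,0}$. Define $V$ by requiring $V\Psi_{0,0}$ to have rows $c\,(Q_2\Gamma)^{(k)}$, $k=0,\dots,d$. As for $dL/dt$, the derivative $dU/dt$ is the coefficient of $\e^2$ in the companion matrix of $L_\e$.

\begin{theorem}\label{thm:lax}
As $\e\to0$, the following hold.
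\begin{enumerate}
\item We have $\cL=I+\e U+\O(\e^2)$ and $A_i=\e^{d+1-i}(u_i+\O(\e))$, where $u_d=0$. Thus Equation~\eqref{eq:difference}, divided by $\e^{d+1}$, tends term by term to Equation~\eqref{eq:L}.
\item Equation~\eqref{eq:discretelax} tends to the zero-curvature equation $dU/dt=[V,U]+V'$.
\end{enumerate}
\end{theorem}

\subsection{Kinematics and dynamics: Limit in two parameters}

\begin{proof}[Proof of Theorem~\ref{thm:lax}]
The matrix $U_{h,\e}\coloneqq(\delta_h\Psi_{h,\e})\Psi_{h,\e}^{-1}$ is smooth in $(x,h,\e)$. By definition, $U_{0,\e}$ is the companion matrix of $L_\e$, and
\[
\cL=I+\e\,U_{\e,0},\qquad \cL^+=I+\e\,U_{\e,\e}.
\]
The last row of $U_{\e,0}$ is $-(A_0/\e^{d+1},\dots,A_d/\e)$, and that of $U$ is $-(u_0,\dots,u_d)$. So (1) follows from $U_{\e,0}=U+\O(\e)$.

By Theorem~\ref{thm:main}, we have $\Psi_{h,\e}=(I+\e^2V_{h,\e})\Psi_{h,0}$ with $V_{h,\e}$ smooth and $V_{0,0}=V$. Apply the Leibniz rule $\delta_h(fg)=(\delta_hf)\,g+f(x+h)\,\delta_hg$ to this product, and multiply on the right by $\Psi_{h,0}^{-1}$. The result is
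\[
\frac{U_{h,\e}-U_{h,0}}{\e^2}=V_{h,\e}(x+h)\,U_{h,0}-U_{h,\e}V_{h,\e}+\delta_hV_{h,\e}.
\]
The right side tends to $[V,U]+V'$ as $(h,\e)\to(0,0)$. Along $h=0$ the left side tends to $dU/dt$, and along $h=\e$ it equals both sides of~\eqref{eq:discretelax}. This proves (2).
\end{proof}

\section{Degenerate configurations}\label{sec:degenerate}

An inadmissible configuration may still yield an expansion~\eqref{eq:G} on some curves. The following example, which is not used above, shows that~\eqref{eq:G12} can then fail. So the nondegeneracy assumption shared by~\cite{NS} and Theorem~\ref{thm:main} is necessary.

\begin{example}\label{ex:degenerate}
Let $d=3$, and let $\chi$ consist of the root sets $\chi_k$ of
\[
F_k=s^3-4s-k(s^2-1),\qquad k=-1,0,1.
\]
Each $F_k$ has three distinct real roots, as $F_k(\mp1)=\pm3$. We identify vectors with functionals as in Section~\ref{sub:constants}. Since $F_1+F_{-1}=2F_0$, the space $\Lambda_\chi$ is two-dimensional.

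Take $L=\partial^4+\partial^2+\partial$. Then $m_\e''''+\e^2m_\e''+\e^3m_\e'=0$, and $m_\e$ has the same $3$-jet at $s=0$ as $m$. Hence $m_\e=m-J(\e^2m''+\e^3m')+\O(\e^4)$, where $J$ is fourfold integration from $0$. It follows that the span of $m_\e(\chi_k)$ is the annihilator of a cubic
\[
F_k^\e=F_k+\e^2\Big[\frac{s^5}{20}-\frac{ks^4}{12}\Big]+\e^3\Big[\frac{s^6}{120}-\frac{ks^5}{60}-\frac{s^4}{6}\Big]+\O(\e^4).
\]
Here the brackets contain $JF_k''$ and $JF_k'$ and denote remainders modulo $F_k$. Using
\begin{gather*}
[s^4]=(k^2+4)s^2+3ks-k^2,\qquad [s^5]=(k^3+7k)s^2+(3k^2+16)s-k^3-4k,\\
[s^6]=(k^4+10k^2+16)s^2+(3k^3+24k)s-k^4-7k^2,
\end{gather*}
we find
\[
\frac{F_1^\e+F_{-1}^\e-2F_0^\e}{2\e^2}=-\frac{s}{10}+\e\,\frac{22-25s^2}{120}+\O(\e^2).
\]
Also $\frac12(F_{-1}^\e-F_1^\e)=s^2-1+\O(\e^2)$ and $F_0^\e=s^3-4s+\O(\e^2)$. The common annihilator of these three polynomials is spanned by $(1,-\e/4,1,-\e)+\O(\e^2)$. Thus the three planes meet in a single point, with lift
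\[
Y=\Gamma+\e^2\big(\tfrac12\Gamma''-\tfrac14\Gamma'\big)+\O(\e^3).
\]
Normalization multiplies $Y$ by $1+\O(\e^2)$. So~\eqref{eq:G} holds with $G_1=0$, but $G_2$ contains the term $-\frac14\partial$, which~\eqref{eq:G12} does not allow.
\end{example}

\end{document}
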